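\documentclass{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\re}{Re}

\title[Nonbranching transport and Kirszbraun's theorem]{Nonbranching transport in normed spaces and a converse to Kirszbraun's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider transport networks with coefficients in a normed Abelian group $G$, inside one fixed normed space $X$ of dimension at least two, and ask when branching never lowers the cost. We give the complete answer for every $X$, for all Banach spaces $G$ and for all proper groups $G$. In a Euclidean space the admissible coefficients are built by $L^1$-sums from Hilbert spaces, $\Z$ and $\Z_2$. For any other norm on $X$ the Hilbert spaces have to be lines. By duality we obtain a converse to Kirszbraun's theorem without any convexity or dimension assumption on the target. In particular, for a reflexive space $Y$, all Lipschitz maps from subsets of $X$ to $Y$ extend with the same constant if and only if $Y=\ell_\infty^n$, or $X$ is an inner product space and $Y$ is a finite $\ell_\infty$-sum of Hilbert spaces.
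\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setting and motivation}
Let $(X,\|\cdot\|)$ be a normed space; all vector spaces in this paper are real. Let $(G,|\cdot|)$ be a \textbf{normed Abelian group}, so that $|g-h|$ is a metric on $G$. The group is \textbf{proper} if its closed balls are compact. Suppose that quantities $g_1,\dots,g_n\in G$ with sum zero are placed at points $x_1,\dots,x_n\in X$, and write $T=\sum_i g_i\curr{x_i}$. There are two natural ways to price their transport.

\medskip

\noindent In the first one, goods travel directly between the given points. A \textbf{plan} is a family $g_{ij}\in G$ with $g_{ij}=-g_{ji}$, $g_{ii}=0$ and $\sum_j g_{ij}=g_i$, and
\[
OT(T):=\inf\biggl\{\sum_{i<j}|g_{ij}|\,\|x_i-x_j\|\ \biggm|\ (g_{ij})\text{ is a plan}\biggr\}\ .
\]
In the second one, junctions may be built anywhere in $X$. This leads to the least mass of a polyhedral filling,
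\[
\Fill(T):=\inf\biggl\{\sum_{j=1}^m|h_j|\,\|p_j-q_j\|\ \biggm|\ T=\sum_{j=1}^m h_j\bigl(\curr{p_j}-\curr{q_j}\bigr)\biggr\}\le OT(T)\ .
\]

\begin{definition}[Nonbranching in a given space]
The group $G$ is \textbf{nonbranching in $X$} if $\Fill(T)=OT(T)$ for all $g_i$ and $x_i$ as above.
\end{definition}

\noindent We allow repeated points and vanishing coefficients, which does not affect the definition.

\medskip

\noindent Petrache and Z\"ust \cite{PZ} studied the groups for which branching is useless in \emph{all} geodesic metric spaces simultaneously. Among finite-dimensional normed spaces they found only $\ell_1^n$, and among discrete finitely generated groups only $\ell_1$-sums of copies of $\Z$ and $\Z_2$. Their starting point is to test $G$ on arbitrarily large equilateral sets. Branched and multi-material transport, however, are posed in one given space, typically $\R^2$ or $\R^3$, see \cite{Gilbert,Xia,MMT,LSW}. There such tests are not available, and the answer is in fact different.

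\begin{example}
Let $G$ be the Euclidean plane. It is not isometric to $\ell_1^2$, so it branches in some geodesic space. Nevertheless it is nonbranching in every Euclidean space. This follows from Kirszbraun's theorem, see Lemma~\ref{sufficient} and compare \cite{Ciosmak}.
\end{example}

\subsection{Nonbranching is an extension problem}
The example is an instance of a general duality (Lemma~\ref{duality}), which involves the following properties.

\begin{definition}[Kirszbraun property]
Let $Y$ be a Banach space. The pair $(X,Y)$ has the \textbf{Kirszbraun property} if every $1$-Lipschitz map from a subset of $X$ to $Y$ has a $1$-Lipschitz extension to $X$. It has the \textbf{approximate Kirszbraun property} if for all finite $S\subset X$, $x\in X$ and $\epsilon>0$, every $1$-Lipschitz map $S\to Y$ has a $(1+\epsilon)$-Lipschitz extension to $S\cup\{x\}$.
\end{definition}

\noindent Apart from the trivial case $\dim X\le1$, there are two classical sources of such pairs. By Kirszbraun \cite{Kirszbraun} and Valentine \cite{Valentine}, $X$ and $Y$ may both be Hilbert spaces. Alternatively $Y$ may be hyperconvex \cite{AP}, for example $Y=\ell_\infty^n$, and then $X$ is arbitrary; for finite sets it is enough that $Y^*$ is an $L^1$-space \cite{Lindenstrauss}. The problem of finding all pairs goes back to Gr\"unbaum \cite{Grunbaum} and Sch\"onbeck \cite{S1,S2}. They obtained converse statements in dimension two, for $X=Y$ under additional hypotheses, and for strictly convex targets: if $Y$ is strictly convex and $\dim X,\dim Y\ge2$, then both norms come from inner products. See also \cite[Chapter~2]{BL} and \cite{DG}. To our knowledge, the possible targets had not been determined even when $X$ is the Euclidean plane and $Y$ is finite-dimensional.

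\subsection{Main results}
We call a Banach space \textbf{$L^1$-Hilbert} if it is linearly isometric to an $\ell_1$-sum $\bigoplus_j L^1(\mu_j;H_j)$ of Bochner spaces, with finite measures $\mu_j$, Hilbert spaces $H_j$ and an arbitrary index set. The \textbf{$L^1$-spaces} are obtained by taking $H_j=\R$ for all $j$.

\begin{theorem}[Classification of Banach spaces of coefficients]\label{thmA}
Let $\dim X\ge2$. A Banach space $G$ is nonbranching in $X$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is an $L^1$-space.
\item $X$ is an inner product space and $G$ is $L^1$-Hilbert.
\end{enumerate}
\end{theorem}

\noindent The dual statement says that the two classical sources, combined by $L^\infty$-sums, account for all pairs.

\begin{theorem}[Converse to Kirszbraun's theorem]\label{thmB}
Let $\dim X\ge2$ and let $Y$ be a Banach space. The following are equivalent:
\begin{enumerate}
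\item $(X,Y)$ has the approximate Kirszbraun property.
\item $Y^*$ is an $L^1$-space, or $X$ is an inner product space and $Y^*$ is $L^1$-Hilbert.
\end{enumerate}
These conditions are necessary for the Kirszbraun property, and they are sufficient if $Y$ is a dual space. In particular, for reflexive $Y$ the Kirszbraun property holds if and only if, isometrically, $Y=\ell_\infty^n$, or $X$ is an inner product space and $Y=H_1\oplus_\infty\dots\oplus_\infty H_n$ with Hilbert spaces $H_i$.
\end{theorem}

\noindent Some assumption is needed for the sufficiency, because $(X,c_0)$ fails the Kirszbraun property for every infinite-dimensional Banach space $X$ \cite{LR}. Our last result concerns groups without a linear structure.

\begin{theorem}[Classification of proper groups]\label{thmC}
Let $\dim X\ge2$. A proper normed Abelian group is nonbranching in $X$ if and only if it is isometrically isomorphic to a finite or countable $\ell_1$-sum of groups from the following list, each with its norm rescaled by a positive factor:
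\begin{itemize}
\item $\Z_2$,
\item $\Z$ or $\R$ with the absolute value,
\item Euclidean $\R^m$ with $m\ge2$, allowed only if $X$ is an inner product space.
\end{itemize}
\end{theorem}

\noindent Hence for these groups a single plane decides the matter. A group that does not branch in the Euclidean plane does not branch in any Hilbert space, and a group that does not branch in one non-Euclidean plane does not branch in any normed space. The condition of \cite{PZ} implies nonbranching in $\ell_\infty^2$, so we also obtain the structure of all proper groups and Banach spaces satisfying it. We do not treat groups that are neither proper nor Banach spaces.

\medskip

\noindent The main difficulty is the Euclidean case of Theorem~\ref{thmA}. Two planar configurations take the place of equilateral sets: a sink that is sent to infinity, and two segments that cross. They show that every extreme point of the unit ball of $G^{**}$ lies in a canonical Hilbert subspace, and they produce projections which separate these subspaces. The study of intersection properties of balls through faces and Riesz decompositions is due to Lindenstrauss \cite{Lindenstrauss} and Lima \cite{Lima}.

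\section{Stars, duality and distant sinks}

\subsection{Reduction to stars}
We begin with the elimination of junctions used in \cite[Section~2]{PZ}.

\begin{lemma}\label{stars}
$G$ is nonbranching in $X$ if and only if
\begin{equation}\tag{NB}\label{NB}
OT\biggl(\sum_i g_i\curr{x_i}\biggr)\le\sum_i|g_i|\,\|x_i-x\|
\end{equation}
for all $x,x_1,\dots,x_n\in X$ and all $g_1,\dots,g_n\in G$ with sum zero.
\end{lemma}

\begin{proof}
The right-hand side is the cost of a star-shaped filling, so \eqref{NB} is necessary. Conversely, any filling yields a plan of no greater cost once its endpoints are added to the $x_i$ with coefficient $0$. The edges at an added point form a star whose coefficients sum to zero. By \eqref{NB} this star can be replaced by a plan between the other points, at an arbitrarily small extra cost. We remove the added points one by one.
\end{proof}

\begin{lemma}\label{duality}
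Let $Y$ and $G$ be Banach spaces.
\begin{enumerate}
\item $Y^*$ is nonbranching in $X$ if and only if $(X,Y)$ has the approximate Kirszbraun property.
\item For $(X,G^*)$, the Kirszbraun property and its approximate version are both equivalent to $G$ being nonbranching in $X$.
\end{enumerate}
In particular, if $G$ is nonbranching in $X$, then so is $G^{**}$.
\end{lemma}

\begin{proof}
Let the $g_i$ range over $Y^*$ and $y,y_i$ over $Y$, or let the $g_i$ range over $G$ and $y,y_i$ over $G^*$. In both cases, the duality between subspaces and quotients gives, for $r_i>0$,
\begin{align}
OT\biggl(\sum_i g_i\curr{x_i}\biggr)&=\sup\biggl\{\sum_i\langle y_i,g_i\rangle\ \biggm|\ |y_i-y_j|\le\|x_i-x_j\|\biggr\}\ ,\label{KR}\\
\inf_y\max_i\frac{|y_i-y|}{r_i}&=\sup\biggl\{\sum_i\langle y_i,g_i\rangle\ \biggm|\ \sum_i g_i=0,\ \sum_i r_i|g_i|\le1\biggr\}\ .\nonumber
\end{align}
If $x$ is one of the $x_i$, then \eqref{NB} is trivial. Otherwise we take $r_i=\|x_i-x\|$, and the two formulas identify \eqref{NB} with the approximate Kirszbraun property. In $G^*$, weak$^*$ compactness of balls turns the latter into an exact one-point extension property for arbitrary sets, and Zorn's lemma gives the extension to $X$.
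\end{proof}

\begin{lemma}\label{sufficient}
The groups listed in Theorems~\ref{thmA} and~\ref{thmC} are nonbranching in $X$.
\end{lemma}

\begin{proof}
For $\R$ and $\Z$ we send the positive coefficients to the negative ones, and for $\Z_2$ we match the nonzero coefficients in pairs. These plans have $\sum_j|g_{ij}|=|g_i|$, so \eqref{NB} follows from the triangle inequality. If $G$ is a Hilbert space and $X$ an inner product space, we use Lemma~\ref{duality} and the Kirszbraun--Valentine theorem. Inequality \eqref{NB} passes to finite $\ell_1$-sums. Both of its sides are continuous in the coefficients, so truncation and approximation by simple functions give the remaining cases.
\end{proof}

\subsection{Splittings}
Only the necessity statements remain to be proved. Condition \eqref{NB} passes to subspaces of $X$, and a normed space all of whose planes are Euclidean is an inner product space. So \emph{from now on we assume that $\dim X=2$}. A unit vector of $X$ is \textbf{smooth} if the norm is differentiable there; such vectors always exist.

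\medskip

\noindent We call $g=g_1+\dots+g_n$ a \textbf{splitting} if $|g|=\sum_i|g_i|$. If $g=a+(g-a)$ is a splitting, we say that $a$ is a \textbf{part} of $g$ and write $a\preceq g$. This is a closed partial order. Grouping terms of a splitting, or splitting them further, again gives a splitting.

\medskip

\noindent In the next two lemmas $G$ is nonbranching in $X$, and is either proper or a dual Banach space. Limits are taken along subnets, and in the second case in the weak$^*$ topology. Both the norm and $OT$ are lower semicontinuous for this convergence, see \eqref{KR}.

\begin{lemma}[Sink at infinity]\label{sink}
Let $\xi^*\in X^*$ have norm one, let $x_1,\dots,x_n\in X$, and let $g=g_1+\dots+g_n$ in $G$. Then there is a splitting $g=a_1+\dots+a_n$ such that
\[
OT\biggl(\sum_i(g_i-a_i)\curr{x_i}\biggr)-\sum_i|a_i|\,\xi^*(x_i)\le\sum_i|g_i|\,\|x_i\|\ .
\]
\end{lemma}

\begin{proof}
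Choose a unit vector $\xi$ with $\xi^*(\xi)=1$ and place the coefficient $-g$ at $x_0=R\xi$. Take a plan that is optimal up to $1/R$ and put $a_i=g_{i0}$, so that $\sum_ia_i=g$. Since $\|R\xi-x_i\|\ge R-\xi^*(x_i)$, inequality \eqref{NB} with $x=0$ gives
\[
R\Bigl(\sum_i|a_i|-|g|\Bigr)+OT\Bigl(\sum_i(g_i-a_i)\curr{x_i}\Bigr)-\sum_i|a_i|\xi^*(x_i)\le\sum_i|g_i|\|x_i\|+\frac1R\ .
\]
The first two terms are nonnegative, hence $\sum_i|a_i|\to|g|$ as $R\to\infty$. By lower semicontinuity, a limit of $(a_i)$ is a splitting of $g$ and each $|a_i|$ converges to the norm of the limit. The inequality therefore passes to the limit.
\end{proof}

\begin{lemma}[Refinement]\label{riesz}
For any two splittings $g=g_1+g_2=h_1+h_2$ there is a splitting $g=\sum_{i,j=1}^2c_{ij}$ with $g_i=c_{i1}+c_{i2}$ and $h_j=c_{1j}+c_{2j}$.
\end{lemma}

\begin{proof}
Let $\xi$ be a smooth unit vector, and let $\eta$ be a unit vector in the kernel of its norming functional. Then $\|R\xi\pm\eta\|=R+o(1)$ as $R\to\infty$. Place $g_1,g_2$ at $R\xi$, $R\xi+\eta$ and $-h_1,-h_2$ at $-R\xi$, $-R\xi+\eta$. By \eqref{NB} there are plans of cost at most $2R|g|+o(1)$. Denote their coefficients by $c_{ij}$ on the four long edges and by $s,s'$ on the two short ones. Then $\sum c_{ij}=g$ and
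\[
2R\sum_{i,j}|c_{ij}|+|s|+|s'|\le2R|g|+o(1)\ .
\]
Thus $s,s'\to0$ and $\sum|c_{ij}|\to|g|$, and any limit of $(c_{ij})$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and of Theorem~\ref{thmB}}

\subsection{Faces}\label{faces}
In this subsection $E$ is any dual Banach space that is nonbranching in $X$. We write $B_E$ for its closed unit ball, and call a vector \textbf{extreme} if it is an extreme point of $B_E$. For $p\ne0$ put
\[
\Phi_p:=\{a/|a|\mid 0\ne a\preceq p\}\ .
\]
A \textbf{face} is a nonempty convex subset $\Phi$ of the unit sphere such that $\Phi_p\subset\Phi$ for all $p\in\Phi$. These are the proper faces of $B_E$ in the usual sense, and $\Phi_p$ is the smallest one containing $p/|p|$. We set
\[
N(\Phi):=\{y\in B_{E^*}\mid y=1\text{ on }\Phi\}\ ,\qquad \sigma_\Phi(h):=\max_{y\in N(\Phi)}y(h)\ .
\]
The set $N(\Phi)$ is nonempty by the Hahn--Banach theorem. For $\Phi=\Phi_p$ we write $N(p)$ and $\sigma_p$. Thus $N(p)$ consists of the norming functionals of $p$, and $\sigma_p(h)$ is the right derivative of $t\mapsto|p+th|$ at $0$.

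\medskip

\noindent The first lemma is a version of the Hahn decomposition.

\begin{lemma}\label{hahn}
Let $y\in E^*$, $c\in\R$ and $\ell(g):=y(g)-c|g|$. If $\ell(p)>0$, then $p$ has a nonzero part $a$ such that $\ell(a)\ge\ell(p)$ and $y\ge c$ on $\Phi_a$.
\end{lemma}

\begin{proof}
If $a'\preceq a$, then $|a-a'|=|a|-|a'|$. So every chain in the closed set $\{a\preceq p\mid\ell(a)\ge\ell(p)\}$ converges downwards to a lower bound, and this set has a minimal element $a$. If $b\preceq a$ had $\ell(b)<0$, then $a-b$ would be a smaller element.
\end{proof}

\begin{lemma}[Extension with a constraint at infinity]\label{constraint}
Let $\Phi$ be a face, let $\xi^*\in X^*$ have norm one, and let $\emptyset\ne S\subset X$. Suppose that $u:S\to E^*$ is $1$-Lipschitz and that $u(x)\ge\xi^*(x)$ on $\Phi$ for all $x\in S$. Then for every $x_0\in X$ there is $y\in E^*$ with
\[
y\ge\xi^*(x_0)\text{ on }\Phi\ ,\qquad |y-u(x)|\le\|x_0-x\|\text{ for all }x\in S\ .
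\]
\end{lemma}

\begin{proof}
By weak$^*$ compactness we may assume that $S=\{x_1,\dots,x_n\}$. Define
\[
q(h):=\inf\biggl\{\sum_i\bigl(u(x_i)(g_i)+|g_i|\|x_i-x_0\|\bigr)-|g|\xi^*(x_0)\biggr\}\ ,
\]
where $g_i\in E$ and $g\in\R_{\ge0}\Phi$ satisfy $\sum_ig_i-g=h$. If $h=0$, we apply Lemma~\ref{sink} to the points $x_i-x_0$. With \eqref{KR} we get a splitting $g=\sum_ia_i$ such that
\begin{align*}
\sum_i|g_i|\|x_i-x_0\|&\ge-\sum_iu(x_i)(g_i-a_i)-\sum_i|a_i|\xi^*(x_i)+|g|\xi^*(x_0)\\
&\ge-\sum_iu(x_i)(g_i)+|g|\xi^*(x_0)\ ,
\end{align*}
where we used that $a_i\in\R_{\ge0}\Phi$. Hence $q(0)=0$. Since the norm is additive on $\R_{\ge0}\Phi$, the function $q$ is finite and sublinear. Any linear functional $y\le q$ has the required properties.
\end{proof}

\subsection{An extreme functional}\label{setup}
Let $G\ne0$ be a Banach space that is nonbranching in $X$. Put $Y=G^*$ and $E=Y^*$, and regard $Y$ as a subspace of $E^*$. By Lemma~\ref{duality}, $(X,Y)$ has the Kirszbraun property and $E$ is nonbranching in $X$. Fix an extreme point $f$ of $B_Y$, and let
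\[
F:=\{g\in B_E\mid f(g)=1\}\ .
\]
This is a weak$^*$ compact face. Let $K$ be the set of its extreme points, $A(F)$ the space of continuous affine functions on $F$, and $r:Y\to A(F)$ the restriction map.

\medskip

\noindent We use some standard facts from \cite[Chapters~I, II]{Alfsen}. Since $rf=1$, the range of $r$ is dense. For every $\lambda\in A(F)^*$ there are $a,b\in\R_{\ge0}F$ with
\begin{equation}\label{jordan}
r^*\lambda=a-b\ ,\qquad\|\lambda\|=|a|+|b|\ .
\end{equation}
By Lemma~\ref{riesz} the cone $\R_{\ge0}F$ has the Riesz decomposition property. This means that $F$ is a Choquet simplex, and so $A(F)^*$ is an $L^1$-space.

\begin{lemma}\label{stone}
If $A(F)$ is isometric to a dual space, then $K$ is compact and totally disconnected, and restriction identifies $A(F)$ with $C(K)$.
\end{lemma}

\begin{proof}
The space $A(F)$ is norm-one complemented in its bidual, which is $1$-injective as the dual of an $L^1$-space. By the Goodner--Nachbin--Kelley theorem \cite{Kelley}, $A(F)$ is isometric to $C(\Omega)$ with $\Omega$ compact and extremally disconnected. The constant $1$ is an extreme point of the unit ball, so its image takes only the values $\pm1$, and we may assume that the isometry preserves $1$. Its adjoint then identifies the probability measures on $\Omega$ with $F$, and $\Omega$ with $K$.
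\end{proof}

\noindent The next lemma uses uniqueness of geodesics, as in the strictly convex case \cite{S1}, but only in the direction $f$.

\begin{lemma}\label{comparison}
Let $y\in Y$, $x,\eta\in X$, $\|\eta\|=1$ and $t_0<t_1$. If $|y+tf|\le\|x+t\eta\|$ holds for $t=t_0,t_1$, then it holds on $[t_0,t_1]$. The same is true for $y\in Y^{**}$ if the inequalities at $t_0,t_1$ are strict.
\end{lemma}

\begin{proof}
The map $u(-x)=-y$, $u(t_i\eta)=t_if$ has a $1$-Lipschitz extension to $X$. Since $f$ is extreme, $u(t\eta)=tf$ for $t\in[t_0,t_1]$, which proves the first assertion. For $y\in Y^{**}$, the principle of local reflexivity \cite{LRo} embeds $\operatorname{span}(y,f)$ into $Y$, fixing $f$, with distortion arbitrarily close to one. This gives the second assertion.
\end{proof}

\subsection{Non-Euclidean planes}

\begin{proposition}\label{noneuclid}
If $X$ is not Euclidean, then $G$ is an $L^1$-space.
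\end{proposition}

\begin{proof}
It suffices to show that $|f(e)|=1$ for all extreme $e\in E$. Indeed, $r$ is then an isometry onto $A(F)$, so $G^*=C(K)$ by Lemma~\ref{stone}, and every predual of a space $C(K)$ is an $L^1$-space \cite{Grothendieck}.

Suppose that $|f(e)|<1$. Take a smooth unit vector $\eta_0$ with norming functional $\eta_0^*$, a unit functional $\xi^*$ with $\xi^*(\eta_0)=f(e)$, and a unit vector $\xi$ with $\xi^*(\xi)=1$. Lemma~\ref{constraint} with $\Phi=\{e\}$ and $u(t\eta_0)=tf$ gives $y\in E^*$ such that $y(e)\ge1$ and $|y-tf|\le\|\xi-t\eta_0\|$ for all $t$. Put $w=y-\eta_0^*(\xi)f$ and $n(t)=|w+tf|$. Since $w(e)>0$ and $\eta_0$ is smooth,
\[
n(0)>0\ ,\qquad n(t)\le|t|+o(1)\quad\text{as }t\to\pm\infty\ .
\]

Now let $\eta$ be any unit vector, and let $\nu\ne0$ lie in the kernel of one of its norming functionals. For $s\ge0$ put $m_s(t)=\|s\nu+t\eta\|\ge|t|$. We claim that if $n(t_0)<m_s(t_0)$ for some $t_0$, then $n\le m_s$ everywhere. For small $c>0$, the inequality $n(t)<m_s(t+c)$ holds at $t_0$ and for all large $t$. By Lemma~\ref{comparison}, $n(t)\le m_s(t+c)$ for all $t\ge t_0$, and we let $c\to0$. The half-line $t\le t_0$ is treated with $c<0$.

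By the claim, $n\le m_s$ for large $s$. The least $s$ with this property is positive because $n(0)>0$. For this $s$ we have $n=m_s$, since otherwise the claim would allow us to decrease it. So every unit vector $\eta$ belongs to a basis $(\eta,\nu')$ with $\|\nu'+t\eta\|=n(t)$ for all $t$. The linear isometries of $X$ thus act transitively on the unit circle. They preserve some inner product, so $X$ is Euclidean, a contradiction.
\end{proof}

\subsection{Configurations in the Euclidean plane}
For the rest of this section $X=\C$ with its usual norm, and Lemma~\ref{constraint} is applied with $\xi^*=\re$ and $x_0=1$. In this subsection and the next, $E$ is again an \emph{arbitrary} dual Banach space that is nonbranching in $X$.

\begin{lemma}[Rotation]\label{rotation}
Let $\Phi$ be a face, $y\in B_{E^*}$ and $c\in[-1,1]$, with $y\ge c$ on $\Phi$. Then there is $y'\in N(\Phi)$ such that
\[
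|y'-ty|^2\le1-2ct+t^2\quad\text{for }t\ge0\ ,
\]
and $y'(g)\ge c$ whenever $y(g)=|g|=1$. If $y=c$ on $\Phi$, then we can have the inequality for all $t\in\R$, and $y'(g)=c$ for those $g$.
\end{lemma}

\begin{proof}
Take a unit vector $\zeta$ with $\re\zeta=c$ and apply Lemma~\ref{constraint} to $u(t\zeta)=ty$, where $t\ge0$ or $t\in\R$ respectively. For the statements about $y'(g)$, evaluate at $g$ and let $|t|\to\infty$.
\end{proof}

\noindent Taking $\Phi=\{e\}$ and $y\in N(p)$ we obtain
\begin{equation}\label{symmetry}
\sigma_p(e)\le\sigma_e(p)\qquad\text{if $e$ is extreme and $|p|=1$}\ .
\end{equation}

\begin{lemma}\label{separation}
Let $\Phi_1,\Phi_2$ be faces and $y\in E^*$ with $\inf_{\Phi_1}y>\sup_{\Phi_2}y$. Then there are $y_i\in N(\Phi_i)$ with $|y_1+y_2|<2$.
\end{lemma}

\begin{proof}
Normalize $|y|=1$ and call the two numbers $c_1>c_2$. Lemma~\ref{rotation}, applied to $(\Phi_1,y)$ and $(\Phi_2,-y)$, gives $y_i\in N(\Phi_i)$ such that, as $t\downarrow0$,
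\[
|y_1+y_2|\le|y_1-ty|+|y_2+ty|\le2-(c_1-c_2)t+O(t^2)\ .\qedhere
\]
\end{proof}

\begin{lemma}\label{minset}
Let $\Psi$ be a face, $|p|=1$ and $c=\sigma_\Psi(p)$. If some $y\in N(\Psi)$ satisfies $y\ge c$ on $\Phi_p$, then $\sigma_\Psi=c$ on $\Phi_p$.
\end{lemma}

\begin{proof}
Clearly $\sigma_\Psi\ge c$ on $\Phi_p$. Suppose that the inequality is strict somewhere. By Lemma~\ref{hahn} there are $y'\in N(\Psi)$, $c'\in(c,1]$ and $0\ne a\preceq p$ with $y'\ge c'$ on $\Phi_a$. Lemma~\ref{rotation} provides $z\in N(p)$ and $z'\in N(a)$ with $z\ge c$ and $z'\ge c'$ on $\Psi$. Choose unit vectors $\zeta,\zeta'\in\C$ with real parts $c$ and $(c+c')/2$. For $R>0$ the map
\[
u(0)=0\ ,\qquad u(R\zeta)=Rz\ ,\qquad u(2R\zeta')=R(z+z')
\]
is $1$-Lipschitz and satisfies $u(x)\ge\re x$ on $\Psi$. Let $y_R$ be given by Lemma~\ref{constraint}; then $y_R\in N(\Psi)$. Since $z$ norms both $p-a$ and $a$,
\[
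c\ge y_R(p)\ge|p-a|\bigl(R-\|R\zeta-1\|\bigr)+|a|\bigl(2R-\|2R\zeta'-1\|\bigr)\ .
\]
As $R\to\infty$ the right-hand side tends to $c+|a|(c'-c)/2>c$, a contradiction.
\end{proof}

\begin{lemma}\label{closedfaces}
Let $\Phi,\Psi$ be weak$^*$ closed faces. If $|k+e|=2$ for all extreme $k\in\Phi$ and $e\in\Psi$, then $|g+h|=2$ for all $g\in\Phi$ and $h\in\Psi$.
\end{lemma}

\begin{proof}
\textbf{Claim.} \textit{For any two weak$^*$ closed faces $\Phi,\Psi$, the function $\sigma_\Psi$ attains its minimum over $\Phi$ at an extreme point.}

For $|h|\le1$ and $t>0$, the minimax theorem gives
\[
\tau_t(h):=\min_{g\in\Psi}|h+tg|-t=\max_{y\in B_{E^*}}\Bigl(y(h)-t\bigl(1-\inf_\Psi y\bigr)\Bigr)\ .
\]
If $\inf_\Psi y=1-\delta^2/2$, then $y$ is within distance $\delta$ of $N(\Psi)$ by Lemma~\ref{rotation}. As $\delta-t\delta^2/2\le1/(2t)$, we get $\sigma_\Psi\le\tau_t\le\sigma_\Psi+1/(2t)$. Each $\tau_t$ is weak$^*$ lower semicontinuous because $\Psi$ is compact, and hence so is $\sigma_\Psi$ on $B_E$. Therefore $\sigma_\Psi$ attains its minimum $c$ over $\Phi$ on a nonempty compact convex set $M$. By the minimax theorem again, some $y\in N(\Psi)$ satisfies $y\ge c$ on $\Phi$. Lemma~\ref{minset} shows that $M$ is a face, and the Krein--Milman theorem proves the claim.

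Now let $k\in\Phi$ be extreme. By hypothesis $\sigma_k=1$ at the extreme points of $\Psi$, and so on all of $\Psi$ by the claim. By minimax, some element of $N(k)$ equals $1$ on $\Psi$, that is, $\sigma_\Psi(k)=1$. A second application of the claim gives $\sigma_\Psi=1$ on $\Phi$.
\end{proof}

\noindent The last configuration consists of the two diagonals of a rectangle.

\begin{lemma}[Crossing]\label{crossing}
Suppose that $(\C,Z)$ has the Kirszbraun property. Let $y_1,y_2\in B_Z$ and $v\in Z$ satisfy
\[
\max_\pm|y_1+y_2\pm v|^2+\max_\pm|y_1-y_2\pm v|^2<4\ .
\]
Then there is $z\in Z$ with $|y_1\pm z|\le1$ and $|y_2\pm(z-v)|\le1$.
\end{lemma}

\begin{proof}
There are unit vectors $\xi_1,\xi_2\in\C$ with $\|\xi_1+\xi_2\|>|y_1+y_2\pm v|$ and $\|\xi_1-\xi_2\|>|y_1-y_2\pm v|$. The map $u(\pm\xi_1)=\pm y_1$, $u(\pm\xi_2)=v\pm y_2$ is $1$-Lipschitz. Extend it and put $z=u(0)$.
\end{proof}

\subsection{The Hilbert space of an extreme point}
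For extreme $e\in E$ consider the closed linear subspace
\[
H_e:=\{h\in E\mid\text{all elements of $N(e)$ agree at }h\}\ .
\]
It contains $e$ and consists of the directions in which the norm is differentiable at $e$.

\begin{lemma}\label{convex}
Let $e$ be extreme and $|h|=1$. Then for $t\ge0$,
\begin{equation}\label{twosided}
1+2t\sigma_h(e)+t^2\le|h+te|^2\le1+2t\sigma_e(h)+t^2\ .
\end{equation}
If $h\in H_e$, then $\operatorname{span}(e,h)$ is Euclidean.
\end{lemma}

\begin{proof}
Let $g\ne0$, $y\in N(g)$ and $c=y(e)$. By Lemma~\ref{rotation} there is $y'\in N(e)$ with $y'(g)=c|g|$ and $|\alpha y+\beta y'|^2\le\alpha^2+2c\alpha\beta+\beta^2$ for all $\alpha,\beta\in\R$. Evaluating $|g|y+ty'$ at $g+te$ gives
\[
|g+te|^2\ge|g|^2+2ct|g|+t^2\quad\text{for all }t\in\R\ .
\]
With $g=h$ this is the lower bound in \eqref{twosided}. With $g=h+t_0e$ (the case $g=0$ being trivial) it shows that $t\mapsto|h+te|^2-t^2$ has a supporting line at every point, and so is convex. Its asymptotic slopes are $2\sigma_e(h)$ at $+\infty$ and $-2\sigma_e(-h)$ at $-\infty$. This gives the upper bound. If $h\in H_e$, the two slopes agree and the function is affine.
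\end{proof}

\noindent The following lemma is the central step of the proof.

\begin{lemma}\label{key}
Let $e$ be extreme and $|p|=1$. If $\sigma_e(p)=\sigma_p(e)=c$ with $|c|<1$, then $p$ is extreme.
\end{lemma}

\begin{proof}
Choose $y\in N(p)$ with $y(e)=c$, and let $y'\in N(e)$ be given by the second part of Lemma~\ref{rotation}. The functional $w=y'-cy$ satisfies
\begin{equation}\label{orth}
w(e)=1-c^2\ ,\qquad|w+ty|^2\le1-c^2+t^2\quad\text{for all }t\in\R\ .
\end{equation}
Moreover $y'=c$ on $\Phi_p$, so $\sigma_e=c$ on $\Phi_p$ by Lemma~\ref{minset}. With \eqref{symmetry} we obtain
\begin{equation}\label{ceiling}
\sigma_a(e)\le c\quad\text{for all }a\in\Phi_p\ .
\end{equation}

Suppose that $p$ is not extreme. Then some functional is not constant on $\Phi_p$. Applying Lemma~\ref{hahn} to it and to its negative, we find $a_1,a_2\in\Phi_p$ such that Lemma~\ref{separation} applies to $\Phi_{a_1},\Phi_{a_2}$. So there are $y_i\in N(a_i)$ with $\delta:=2-|y_1+y_2|>0$. For small $\epsilon>0$ put
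\[
y_i^\epsilon:=(1-\epsilon)y+\epsilon y_i\in N(a_i)\ ,\qquad v:=\frac{5\epsilon}{1-c^2}\,w\ .
\]
By \eqref{orth}, $|2(1-\epsilon)y\pm v|\le2(1-\epsilon)+O(\epsilon^2)$. Hence
\[
|y_1^\epsilon+y_2^\epsilon\pm v|\le2-\delta\epsilon+O(\epsilon^2)\ ,\qquad|y_1^\epsilon-y_2^\epsilon\pm v|=O(\epsilon)\ ,
\]
and Lemma~\ref{crossing} applies in $Z=E^*$. The resulting $z$ satisfies $y_1^\epsilon\pm z\in N(a_1)$ and $y_2^\epsilon\pm(z-v)\in N(a_2)$. Since $y_i^\epsilon(e)\ge c-2\epsilon$, inequality \eqref{ceiling} forces $|z(e)|\le2\epsilon$ and $|z(e)-v(e)|\le2\epsilon$. This contradicts $v(e)=5\epsilon$.
\end{proof}

\begin{proposition}\label{dichotomy}
Let $k\in E$ be extreme.
\begin{enumerate}
\item If $e$ is extreme, then $e\in H_k$ or $|k+e|=|k-e|=2$.
\item $H_k$ is a Hilbert space.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that if $k,e$ are extreme, $e\ne-k$ and $|k+e|<2$, then $\operatorname{span}(k,e)$ is Euclidean. Applied to $\pm e$, this proves (1). By \eqref{symmetry}, $\sigma_k(e)=\sigma_e(k)=:c$, and by \eqref{twosided},
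\[
|sk+te|^2=s^2+2cst+t^2\quad\text{for }s,t\ge0\ .
\]
In particular $|c|<1$. For $p=(k+e)/|k+e|$ this formula gives $k\in H_p$ and $\sigma_k(p)=\sigma_p(k)=\sqrt{(1+c)/2}$. By Lemma~\ref{key}, $p$ is extreme, and by Lemma~\ref{convex} the plane $\operatorname{span}(p,k)=\operatorname{span}(k,e)$ is Euclidean.

(2): Every unit vector $p\ne\pm k$ of $H_k$ spans a Euclidean plane with $k$, and hence is extreme by Lemma~\ref{key}. So all unit vectors of $H_k$ are extreme. If $p,q$ are two linearly independent ones, then $|p+q|<2$, and they span a Euclidean plane by the first part. Thus the parallelogram law holds in $H_k$.
\end{proof}

\subsection{Conclusion of the classification}
We return to $G$, $Y$, $E$, $f$, $F$, $K$ and $r$ from Subsection~\ref{setup}. The results of the last two subsections apply to $E$, and by Lemma~\ref{duality} also to $E^{**}$. Lemma~\ref{comparison}, applied to Euclidean comparison triangles, shows that $t\mapsto|y+tf|^2-t^2$ is convex for $y\in Y$. Its asymptotic slope at $+\infty$ is $2\max_Fy$, so
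\begin{equation}\label{fconvex}
|y+tf|^2\le|y|^2+2t\max_Fy+t^2\quad\text{for }y\in Y,\ t\ge0\ .
\end{equation}

\begin{lemma}\label{cover}
Every extreme $e\in E$ lies in $H_k$ for some $k\in K$.
\end{lemma}

\begin{proof}
Suppose not. By Proposition~\ref{dichotomy} and Lemma~\ref{closedfaces}, $|g+e|=2$ for all $g\in F$. Separating the weak$^*$ compact convex sets $F+e$ and $(2-\epsilon)B_E$, we find $y\in B_Y$ with $y>1-\epsilon$ on $F\cup\{e\}$. Then $|f-y|^2\le2\epsilon$ by \eqref{fconvex}. Letting $\epsilon\to0$ gives $f(e)=1$. So $e\in K$, which is a contradiction as $e\in H_e$.
\end{proof}

\begin{lemma}\label{quotient}
The space $K$ is compact and totally disconnected, and every continuous function $K\to[-1,1]$ is the restriction of an element of $B_Y$.
\end{lemma}

\begin{proof}
We first show that $r^*$ is an isometry. Let $\lambda,a,b$ be as in \eqref{jordan}, where we may assume $a,b\ne0$. For small $\epsilon>0$ choose $y\in Y$ with $\|ry\|\le1$ and $y(a-b)>|a|+|b|-\epsilon$. Lemma~\ref{hahn} with $c=\frac12$ gives nonzero parts $a_1\preceq a$ and $a_2\preceq b$ with
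\[
|a-a_1|,\,|b-a_2|<2\epsilon\ ,\qquad y\ge\tfrac12\text{ on }\Phi_{a_1}\ ,\qquad y\le-\tfrac12\text{ on }\Phi_{a_2}\ .
\]
By Lemma~\ref{separation} there are $y_i\in N(a_i)\subset E^*$ with $|y_1+y_2|<2$. The sets
\[
\Psi_i:=\{g\in B_{E^{**}}\mid g(f)=g(y_i)=1\}\ni a_i/|a_i|
\]
are then disjoint weak$^*$ closed faces in $E^{**}$. If $k_i\in\Psi_i$ are extreme, then $k_1\ne k_2$ and $|k_1+k_2|=2$, so they do not lie in a common Hilbert subspace. Proposition~\ref{dichotomy} gives $|k_1-k_2|=2$. By Lemma~\ref{closedfaces} for $\Psi_1$ and $-\Psi_2$ we get $|a_1-a_2|=|a_1|+|a_2|$. Hence $|a-b|\ge\|\lambda\|-8\epsilon$, and $r^*$ is an isometry.

It follows that $A(F)=Y/\ker r$ isometrically. By \eqref{fconvex} and evaluation on $F$, the unit ball of $\ker r$ equals
\[
\{w\in Y\mid|w+tf|^2\le1+t^2\text{ for all }t\in\R\}\ ,
\]
which is weak$^*$ closed in $Y=G^*$. By the Krein--\v Smulian theorem $\ker r$ is weak$^*$ closed. So $A(F)$ is a dual space and $r(B_Y)=B_{A(F)}$. We conclude with Lemma~\ref{stone}.
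\end{proof}

\noindent For $y\in Y$ and $k\in K$ let $|y|_k$ be the norm of the restriction of $y$ to $H_k$. This seminorm satisfies the parallelogram law by Proposition~\ref{dichotomy}, and $|y|=\sup_{k\in K}|y|_k$ by Lemma~\ref{cover}.

\begin{lemma}\label{projections}
For every clopen $U\subset K$ and $y\in Y$ there is a unique $P_Uy\in Y$ that equals $y$ on $H_k$ for $k\in U$ and vanishes on $H_k$ for $k\in K\setminus U$. Moreover,
\begin{equation}\label{stalk}
|y|=\max\{|P_Uy|,|y-P_Uy|\}\ ,\qquad|y|_k=\inf_{U\ni k}|P_Uy|\ .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|y|\le\frac13$. Take $s\in B_Y$ with $s=1$ on $U$ and $s=-1$ on $K\setminus U$. Lemma~\ref{crossing} applies to $y_1=(f-s)/2$, $y_2=(f+s)/2$ and $v=y$, and gives some $z\in Y$. If $k\notin U$, then $y_1\pm z\in N(k)$, so $z=0$ on $H_k$. If $k\in U$, then $y_2\pm(z-y)\in N(k)$, so $z=y$ on $H_k$. This proves existence. Uniqueness, linearity of $P_U$ and the first identity follow from $|y|=\sup_k|y|_k$.

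In the second identity the inequality $\le$ is clear. By weak$^*$ compactness the infimum equals the maximum of $y$ over
\[
D:=\{g\in B_E\mid P_U^*g=g\text{ for all clopen }U\ni k\}\ .
\]
This maximum is attained at an extreme point $e$ of $D$. As $D$ is the unit ball of a nonzero subspace, $|e|=1$. The first identity implies $|g|=|P_U^*g|+|g-P_U^*g|$ for $g\in E$. Hence all parts of $e$ belong to $D$, and $e$ is extreme in $B_E$. By Lemma~\ref{cover}, $e\in H_{k'}$ for some $k'\in K$. Since $P_U^*$ vanishes on $H_{k'}$ if $k'\notin U$, we have $k'=k$. Thus $y(e)\le|y|_k$.
\end{proof}

\begin{proposition}\label{euclid}
If $X$ is the Euclidean plane, then $G$ is $L^1$-Hilbert.
\end{proposition}

\begin{proof}
A projection on a dual space satisfying the first identity in \eqref{stalk} is weak$^*$ continuous \cite[Theorem~I.1.9]{HWW}. So $P_U=Q_U^*$ for projections $Q_U$ on $G$. They are additive in $U$ and satisfy $Q_UQ_V=Q_{U\cap V}$ and $|g|=|Q_Ug|+|g-Q_Ug|$. For $g\in G$ and $y\in Y$, the additive set functions
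\[
\mu_g(U):=|Q_Ug|\ ,\qquad\mu_{y,g}(U):=y(Q_Ug)
\]
extend from the clopen sets to Radon measures on $K$. On a clopen set $U$ we have $|\mu_{y,g}|\le|P_Uy|\,\mu_g$. By \eqref{stalk}, the set $\{k\mid|y|_k<\rho\}$ is the union of the clopen sets $U$ with $|P_Uy|<\rho$. Inner regularity gives $|\mu_{y,g}|\le\rho\mu_g$ on this set. Letting $\rho$ run through the rationals, we find
\begin{equation}\label{density}
\Bigl|\frac{d\mu_{y,g}}{d\mu_g}(k)\Bigr|\le|y|_k\quad\text{for $\mu_g$-almost every }k\ .
\end{equation}
If $y$ norms $g$, then $\mu_{y,g}=\mu_g$.

For a finite positive Radon measure $\mu$ let $G_\mu:=\{g\in G\mid\mu_g\ll\mu\}$, and on this closed subspace put $[g]:=d\mu_g/d\mu$. Let $g,h\in G_\mu$ and let $y,y'\in B_Y$ norm $g+h$ and $g-h$. For $s,t\in\mathbb Q$ we have
\[
s\mu_{g+h}+t\mu_{g-h}=\mu_{sy+ty',g}+\mu_{sy-ty',h}\ .
\]
By \eqref{density} and the parallelogram law for $|\cdot|_k$, almost everywhere
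\[
s[g+h]+t[g-h]\le\sqrt{2s^2+2t^2}\,\sqrt{[g]^2+[h]^2}\ .
\]
Thus $[g+h]^2+[g-h]^2\le2[g]^2+2[h]^2$, and applying this to $g\pm h$ gives equality.

What remains is a standard Gram--Schmidt argument for Hilbert modules, cf.\ \cite{Kaplansky}. The rule $1_Ug:=Q_Ug$ extends by linearity and continuity to a product $\phi g\in G$ for $\phi\in L^1(\mu_g)$, with $\mu_{\phi g}=|\phi|\mu_g$. Polarization of $[\cdot]^2$ then gives a symmetric $L^\infty(\mu)$-bilinear form $\langle\cdot,\cdot\rangle$ on $G_\mu$ with values in the measurable functions.

Fix $g\ne0$ and take a maximal family $(e_i)_{i\in I}$ in $G_{\mu_g}$ with $\langle e_i,e_j\rangle=\delta_{ij}$ almost everywhere. The map $(\phi_i)\mapsto\sum_i\phi_ie_i$ embeds $L^1(\mu_g;\ell_2(I))$ isometrically into $G_{\mu_g}$. By Bessel's inequality, $G_{\mu_g}$ is the sum of the image and of the closed submodule $\{h\mid\langle h,e_i\rangle=0\text{ for all }i\}$. By exhaustion this submodule contains an element $h$ for which $\{[h]>0\}$ is largest up to null sets. The set $A=\{[h]=0\}$ is not null, since otherwise $h/[h]$ could be added to the family. Hence the restriction $\mu$ of $\mu_g$ to $A$ is nonzero, and $G_\mu$ is isometric to $L^1(\mu;\ell_2(I))$.

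Finally take a maximal family $(\mu_j)$ of mutually singular measures obtained in this way. The closed span of the spaces $G_{\mu_j}$ is their $\ell_1$-sum. By Lebesgue decomposition, each element of $G$ differs from an element of this span by some $g$ with $\mu_g$ singular to all $\mu_j$. Maximality forces $g=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Theorem~\ref{thmA} follows from Lemma~\ref{sufficient} and Propositions~\ref{noneuclid} and~\ref{euclid}. Theorem~\ref{thmB} then follows from Lemma~\ref{duality}. For its last statement, note that an $L^1$-Hilbert space contains $\ell_1$ unless it is a finite $\ell_1$-sum of Hilbert spaces.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}
\noindent In this section $G$ is a proper group that is nonbranching in a normed plane $X$. We split off cyclic summands and show that the rest is a vector space.

\subsection{Indecomposable elements}
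An \textbf{atom} is an element $a\ne0$ whose only parts are $0$ and $a$. These are the nonzero indecomposable elements of \cite{PZ}.

\begin{lemma}\label{slope}
If $a$ is an atom, then $|h+a|-|h|=\pm|a|$ for all $h\in G$.
\end{lemma}

\begin{proof}
Put $g_1=h+a$, $g_2=-h$ and $s=(|g_1|-|g_2|)/|a|\in[-1,1]$. Choose a smooth unit vector $\eta$ with norming functional $\eta^*$, and a unit functional $\xi^*$ with $\xi^*(\eta)=-s$. We apply Lemma~\ref{sink} with $x_1=x+\eta$ and $x_2=x$. For both possible splittings of $a$ its left-hand side equals $|g_1|-|a|\xi^*(x)$. Hence
\[
|g_1|\,\|x+\eta\|+|g_2|\,\|x\|+|a|\xi^*(x)\ge|g_1|\quad\text{for all }x\in X\ .
\]
Equality holds at $x=-\eta/2$. So the derivative at this point, which is $|a|(s\eta^*+\xi^*)$, vanishes. Thus $|s|=1$.
\end{proof}

\begin{lemma}\label{summand}
Let $a$ be an atom. Then $a^\perp:=\{h\in G\mid a\not\preceq h,\ a\not\preceq-h\}$ is a closed subgroup and $G=\langle a\rangle\oplus_1a^\perp$. Either $2a=0$, or $|na|=|n||a|$ for all $n\in\Z$.
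\end{lemma}

\begin{proof}
By Lemma~\ref{slope}, the set $D=\{h\mid a\preceq h\}$ is open and closed, and $|h-a|=|h|+|a|$ for $h\notin D$. We claim that $G\setminus D$ is closed under addition.

Let $h\notin D$ and $h+h'\in D$. By compactness, among the splittings $h'=b+k+b'$ with $h+b\notin D$ and $h+b+k\in D$ there is one with $|k|$ minimal. Then $k$ is an atom. With $h_0=h+b$ we have
\[
\bigl(|h_0+k|-|h_0|\bigr)-\bigl(|h_0-a+k|-|h_0-a|\bigr)=2|a|>0\ .
\]
Both brackets equal $\pm|k|$, so the first is $|k|$, and $h_0+k$ is a splitting. Since $a$ is a part of it, Lemma~\ref{riesz} splits $a$ into a part of $h_0$ and a part of $k$. As $a$ is an atom and $h_0\notin D$, we get $a\preceq k\preceq h'$. This proves the claim, and shows that $a^\perp$ is a closed subgroup.

Subtracting parts $\pm a$ as long as possible, we obtain for every $h$ a splitting $h=na+h_1$ with $h_1\in a^\perp$. If $2a=0$, then clearly $\langle a\rangle\cap a^\perp=0$. If $2a\ne0$, then $-a\notin D$, and so $-na\notin D$ for all $n\ge1$ by the claim. This gives $|(n+1)a|=|na|+|a|$. Hence $|na|=n|a|$ and $na\in D$ for $n\ge1$, and again $\langle a\rangle\cap a^\perp=0$.
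\end{proof}

\subsection{Groups without atoms}

\begin{lemma}\label{atomless}
If $G$ has no atoms, then it is a finite-dimensional normed vector space.
\end{lemma}

\begin{proof}
Between any two distinct points of $G$ there is a third one, so $G$ is geodesic by Menger's theorem. We show that each $g$ has a unique splitting $g=m+m$.

For existence, take a splitting $g=m+m+q$ with $|q|$ minimal, and suppose $q\ne0$. We use a pigeonhole argument known from discrepancy theory \cite{Beck}. Cover the ball of radius $|q|$ by $C$ sets of diameter at most $\epsilon$, and split $q$ into $n$ terms of equal norm. One of the sets contains the partial sums belonging to at least $2^n/C$ subsets of $\{1,\dots,n\}$. Since $\sum_{i\le n/3}\binom ni=o(2^n)$, for large $n$ two of these subsets differ in more than $n/3$ places. Their two set differences give a splitting $q=b+b'+q'$ with $|b-b'|\le\epsilon$ and $|q'|\le\frac23|q|$. Letting $\epsilon\to0$ and using compactness, we can achieve $b=b'$. Then $g=(m+b)+(m+b)+q'$ contradicts minimality.

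For uniqueness, let $g=m+m=m'+m'$ be splittings and let $a$ be a common part of $m$ and $m'$ of maximal norm. Then $m-a$ and $m'-a$ have no nonzero common part. Applying Lemma~\ref{riesz} to $(m-a)+(m-a)=(m'-a)+(m'-a)$, we find that all $c_{ij}$ vanish. So $m=a=m'$.

The map $\theta(g):=m$ has closed graph and $|\theta(g)|=|g|/2$, so it is continuous. The element $\theta(2g)-g$ has order at most two. Hence for each continuous character $\chi$, the function $\chi(\theta(2g)-g)$ takes values in $\{\pm1\}$, and it equals $1$ since $G$ is connected. Characters separate the points of a locally compact Abelian group, so $\theta(2g)=g$. Thus doubling is a bijection and $|2g|=2|g|$. With the triangle inequality this gives $|tg|=|t||g|$ for all dyadic rationals $t$. By completeness $G$ is a Banach space, and by properness its dimension is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
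Sufficiency was shown in Lemma~\ref{sufficient}. For necessity, choose one representative $a_j$ from each pair $\pm a$ of atoms, and let $\pi_j:G\to\langle a_j\rangle$ be the projection given by Lemma~\ref{summand}. Since $a_i\in a_j^\perp$ for $i\ne j$, induction gives
\[
|h|=\sum_{j\in J}|\pi_jh|+\Bigl|h-\sum_{j\in J}\pi_jh\Bigr|
\]
for every finite set $J$. By completeness, $G$ is the $\ell_1$-sum of the groups $\langle a_j\rangle$ and of $V=\bigcap_ja_j^\perp$. There are at most countably many $a_j$ because $G$ is separable. As an $\ell_1$-summand, $V$ is proper and satisfies \eqref{NB}, and an atom of $V$ would be an atom of $G$. By Lemma~\ref{atomless}, $V$ is a finite-dimensional normed space. By Theorem~\ref{thmA} it is a finite $\ell_1$-sum of Euclidean spaces, which can all be taken to be lines if $X$ is not Euclidean.
\end{proof}

\end{document}
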